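\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\Impart}{Im}
\DeclareMathOperator{\Repart}{Re}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\eps}{\varepsilon}

\title{Integral special points on $\mathbb{P}^1(\C) \times \mathbb{G}_m(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(X,Y)=0$ be a curve without horizontal or vertical components. We determine the asymptotic size of the norm of $F(\alpha,\lambda)$, where $\alpha$ is a singular modulus and $\lambda$ is a root of unity, for all $F$ outside an explicit class with a real symmetry. It follows that the special points which are $S$-integral with respect to the curve lie on finitely many lines. This analogue of Ih's conjecture is also proved inside the excluded class, provided the curve has two components that are not related by a Hecke correspondence.
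\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

Theorems of Andr\'e--Oort type say that a polynomial rarely vanishes at special points. For products of modular curves and tori this is due to Pila \cite{Pila}. For curves there are effective results of K\"uhne \cite{Kuehne} and of Bilu, Masser and Zannier \cite{BMZ}. Paulin \cite{Paulin} proved an explicit theorem for $\mathbb{P}^1(\C) \times \mathbb{G}_m(\C)$, whose special points are the pairs $(\alpha,\lambda)$ of a singular modulus and a root of unity.

One expects much more than nonvanishing. Ih's conjecture predicts that the torsion points which are $S$-integral with respect to a non-torsion divisor are not Zariski dense, and the same question can be asked for other special points. Baker, Ih and Rumely \cite{BIR} settled the case of $\mathbb{G}_m$. On the modular curve, Habegger \cite{H-units} showed that for a fixed algebraic $z$ the difference $\alpha-z$ is a unit only finitely often; see also \cite{BHK}. Herrero, Menares and Rivera-Letelier \cite{HMR} obtained this for $S$-units when $z$ is a singular modulus. Less is known in higher dimension. Dimitrov and Habegger \cite{DH} treated the essentially atoral divisors of $\mathbb{G}_m^n$, and Li \cite{Li} treated modular polynomials at pairs of singular moduli.

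We prove such a result on the mixed surface $\mathbb{P}^1(\C) \times \mathbb{G}_m(\C)$. Suppose that the curve $F(X,Y)=0$ contains no horizontal or vertical line and is not of \emph{real type}, in a sense defined below. For instance, $F$ is never of real type if it is monic in $X$. We show that the normalized logarithmic norm of $F(\alpha,\lambda)$ is asymptotic to $(\deg_X F)\,h(\alpha)$, the largest size it could have, as the discriminant of $\alpha$ and the order of $\lambda$ grow at arbitrary rates. Moreover, the largest prime factor of the norm tends to infinity.

Curves of real type correspond to the toral divisors, which are excluded in \cite{DH}. For these we show that two unrelated curves cannot violate the asymptotic formula at the same special point. This proves the conjecture for their union. For a single curve of real type we do not prove the conjecture; we only show that the exceptions are very sparse. All results are unconditional, but we make no claim of effectivity.

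Several ideas are borrowed. Habegger \cite{H-Gauss} combined complex conjugation with a count of rational points near a transcendental set, and he used the growth of $h(\alpha)$ together with elliptic logarithms in \cite{H-units}. Dimitrov \cite{Dimitrov} showed, by a different method, that few torsion points of a given order can be exponentially close to a hypersurface. The class field theory that separates $\alpha$ from $\lambda$ comes from \cite{Paulin}.

Section \ref{sec:Results} contains the statements and section \ref{sec:Prelim} the tools. The proofs are in section \ref{sec:Proofs}. The last section examines the hypotheses and describes what remains open.

\section{Results} \label{sec:Results}

A special point is a pair $(\alpha,\lambda)$, where $\alpha=j(\tau)$ with $\tau$ a quadratic point of the upper half-plane $\mathcal{H}$, and $\lambda$ is a root of unity. We always write $\Delta$ for the discriminant of $\alpha$, $D=|\Delta|$, and $N$ for the order of $\lambda$. The absolute logarithmic Weil height is $h$. The $n$th modular polynomial is $\Phi_n$, with $\Phi_1(X,X')=X-X'$.

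We call $F \in \Qbar[X,Y]$ \emph{admissible} if it is nonconstant and has no nonconstant factor in $\Qbar[X]$ or $\Qbar[Y]$. Let $\mathcal{C}_F \subseteq \C \times \C^{\times}$ be the union of the zero sets of the Galois conjugates of $F$. Let $F$ and $G$ be admissible.
\begin{itemize}
\item $F$ is of \emph{real type} if, for some $n \ge 1$, infinitely many $(x,y) \in \mathcal{C}_F$ satisfy $|y|=1$ and $\Phi_n(x,\bar x)=0$.
\item $F$ and $G$ are \emph{related} if, for some $n \ge 1$ and some nonzero integers $a,b$, infinitely many pairs of points $(x,y) \in \mathcal{C}_F$, $(x',y') \in \mathcal{C}_G$ satisfy $\Phi_n(x,x')=0$ and $y^a=y'^b$.
\end{itemize}

\begin{theorem} \label{thm:integral}
Let $F$ be admissible. Suppose that $F$ has a nonconstant factor which is not of real type, or two nonconstant factors which are not related. Let $S$ be a finite set of primes. Then $\min(D,N)$ is bounded on the set of special points for which $F(\alpha,\lambda)$ is an $S$-unit.

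More generally, if $G \in \Qbar[X,Y]$ is coprime to $F$, then $\min(D,N)$ is bounded on the set of special points for which $G(\alpha,\lambda)/F(\alpha,\lambda)$ is an $S$-integer.
\end{theorem}

So these points lie on finitely many special lines. Theorem \ref{thm:integral} will be deduced from an asymptotic formula. Put
\[
\nu_F(\alpha,\lambda) = \frac{1}{[L:\Q]} \log \bigl|\Nm_{L/\Q} F(\alpha,\lambda)\bigr|,
\]
where $L$ is any number field containing $\alpha$, $\lambda$ and the coefficients of $F$. We say that a pair $(\Delta,N)$ is \emph{$\eps$-exceptional for $F$} if some special point with these invariants violates the inequality
\[
\bigl|\nu_F(\alpha,\lambda) - (\deg_X F)\, h(\alpha)\bigr| \le \eps\, h(\alpha).
\]

\begin{theorem} \label{thm:norm}
Let $F$ and $G$ be admissible and let $\eps>0$. There is a constant $C$ such that the following statements hold for the pairs $(\Delta,N)$ with $\min(D,N) \ge C$.
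\begin{enumerate}
\item[(i)] If $F$ is not of real type, then no pair is $\eps$-exceptional for $F$.
\item[(ii)] If $F$ and $G$ are not related, then no pair is $\eps$-exceptional for both.
\item[(iii)] In all cases, a pair which is $\eps$-exceptional for $F$ satisfies $D^{1/C} \le N \le D^C$, and the number of such pairs with $D \le T$ is $O(T^{\eps})$.
\end{enumerate}
\end{theorem}

The proof has four steps. First we express the error in the formula by the distances from the conjugates of $(\alpha,\lambda)$ to the curve. Then we show that a large error forces one conjugate to be extremely close to the curve. In the third step we exclude such conjugates. The fourth step treats the primes in $S$.

\section{Preliminaries} \label{sec:Prelim}

Implied constants may depend on the fixed polynomials and on parameters such as $\eps$, but never on the special point. Liouville's inequality is the bound $\log|z| \ge -[\Q(z):\Q]\,h(z)$ for algebraic $z \ne 0$.

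The singular moduli of discriminant $\Delta$ are algebraic integers and form one Galois orbit. They are the numbers $j(\tau)$ with $\tau=(-b+\sqrt{\Delta})/(2a)$, where $(a,b,c)$ runs over the $\cl(\Delta)$ reduced primitive forms of discriminant $\Delta$. Here $a \le \sqrt{D}$ and
\begin{equation} \label{eq:size}
\log^+|j(\tau)| = \pi\sqrt{D}/a + O(1).
\end{equation}
They all lie in the ring class field, which has degree $2\cl(\Delta)$. The polynomial $\Phi_n$ is irreducible over $\C$. In each variable it is monic up to sign, of degree between $n$ and $n^2$. For these facts see \cite{Cox}. Siegel's theorem \cite{Siegel} and \cite[Lemma 1]{H-units} give, for large $D$,
\begin{equation} \label{eq:lower}
\cl(\Delta) \gg D^{1/2-\eps}, \qquad h(\alpha) \gg \log D.
\end{equation}
By \cite{Paulin}, an admissible polynomial vanishes at only finitely many special points.

The hyperbolic line element descends through $j$ to $\varrho(x)|dx|$, where $\varrho(x) \ll 1+|x|^{-2/3}+|x-1728|^{-1/2}$. Let $\tau_0 \in \mathcal{H}$ and $|x-j(\tau_0)| \le 2$. Lifting the segment from $j(\tau_0)$ to $x$, we find $\tau \in \mathcal{H}$ with
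\begin{equation} \label{eq:holder}
j(\tau)=x, \qquad d_{\mathrm{hyp}}(\tau,\tau_0) \ll |x-j(\tau_0)|^{1/3}.
\end{equation}

\begin{lemma} \label{lemma:CM}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] We have $\cl(\Delta)(1+h(\alpha)) \ll D^{1/2+\eps}$.
\item[(b)] A disc of radius $\rho \le 1$ contains $O\bigl(D^{\eps}(\rho^{1/3}D^{1/2}+D^{1/4})\bigr)$ singular moduli of discriminant $\Delta$.
\item[(c)] We have $[\Q(\alpha,\lambda):\Q] \gg D^{-\eps}\cl(\Delta)\varphi(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r(a)$ be the number of reduced forms with first coefficient $a$. Counting the solutions of $b^2 \equiv \Delta \pmod{4a}$ gives
\[
r(a) \ll 2^{\omega(a)} \sum_{g^2 \mid \gcd(a,\Delta)} g,
\]
where $\omega(a)$ is the number of prime divisors of $a$. Hence $\sum_a r(a)/a \ll D^{\eps}$, and (a) follows from \eqref{eq:size}.

A reduced $\tau$ has the largest imaginary part in its $\operatorname{SL}_2(\Z)$-orbit, and $\log\Impart\tau$ is $1$-Lipschitz for $d_{\mathrm{hyp}}$. So by \eqref{eq:holder} the coefficients $a$ of the singular moduli in the disc lie in an interval $I \subseteq [1,\sqrt D]$ of length $|I| \ll \rho^{1/3}\sqrt{D}$. Now (b) follows from
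\[
\sum_{a \in I} r(a) \ll D^{\eps/2} \sum_{g^2 \mid \Delta,\ g \le D^{1/4}} g\,(|I|/g^2+1).
\]

The Galois group of the ring class field over $\Q$ is generalized dihedral. By genus theory its abelianization has order at most $2^{\omega(D)+1} \ll D^{\eps}$. This bounds the degree of $\Q(\alpha) \cap \Q(\lambda)$ and proves (c).
\end{proof}

We need linear forms in logarithms only in a crude form, but with polynomial dependence on the degree.

\begin{proposition} \label{prop:logs}
There is an absolute constant $c \ge 1$ with the following property. Let $z$ be an algebraic number whose degree and height are at most $B$, where $B \ge 2$.
\begin{enumerate}
\item[(a)] If $\lambda \ne z$, then $\log|\lambda-z| \ge -B^c\log(2N)$.
\item[(b)] If $\alpha \ne z$ and $\log D \le B$, then $\log|\alpha-z| \ge -B^c$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that the distance is at most $1/2$. Part (a) is the theorem of Baker and W\"ustholz \cite{BW} for the form $N\log z-2k\log(-1)$, where $\lambda=e^{2\pi ik/N}$.

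For (b) we use the following special case of \cite[Th\'eor\`eme 2.1]{David}. Let $g_2,g_3,\beta$ have height at most $B'$ and lie in a number field of degree at most $B'$, where $B' \ge 2$. Let $\omega_1,\omega_2$ be basic periods of the elliptic curve with invariants $g_2,g_3$, with $\tau_0=\omega_2/\omega_1$ in the standard fundamental domain. If $\beta \ne \tau_0$, then $\log|\beta\omega_1-\omega_2| \ge -B'^{\,O(1)}$. (The quantity $\Impart\tau_0$ which enters David's bound is $O(B'^2)$.)

Choose $g_2,g_3 \in \Q(z)$ of height $O(B)$ with $j$-invariant $z$. Take $\tau$ as in \eqref{eq:holder} with $x=\alpha$. Then $1 \ll \Impart\tau \le |\tau| \ll \sqrt D$. Hence $h(\tau) \ll \log D$ and $|\tau-\tau_0| \ll \sqrt{D}\,|\alpha-z|^{1/3}$. Also $|\omega_1|^{12} \ll |g_2^3-27g_3^2|^{-1} \le e^{O(B^2)}$. It remains to apply David's bound with $\beta=\tau$.
\end{proof}

The next lemma is a quantitative form of the argument of Andr\'e \cite{Andre}.

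\begin{lemma} \label{lemma:Andre}
There is an absolute constant $\kappa_0>0$ such that the following holds for large $D$, with $B=D^{\kappa_0}$. Let $R \in \Z[X,X']$ be nonzero, of degree at most $B$, with coefficients bounded by $e^B$. If $\alpha$ and $\alpha'$ both have discriminant $\Delta$ and $R(\alpha,\alpha')=0$, then there is an $n$ such that $\Phi_n \mid R$ and $\Phi_n(\alpha,\alpha')=0$.
\end{lemma}
\begin{proof}
After a conjugation, $\alpha$ belongs to the principal form. Let $\alpha'=j(\tau')$ belong to a reduced form with first coefficient $n$. Then $\alpha=j(n\tau')$, so $\Phi_n(\alpha,\alpha')=0$.

Let $g(X')$ be the leading coefficient of $R$ with respect to $X$. Its roots have degree at most $B<\cl(\Delta)$ and height at most $2B$. If $\kappa_0$ is small, Proposition \ref{prop:logs}(b) gives $\log|g(\alpha')| \ge -B(2B)^c \ge -\sqrt D$. On the other hand, $R(\alpha,\alpha')=0$ implies
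\[
|g(\alpha')| \le (B+1)^2 e^B \max(1,|\alpha'|)^B/|\alpha|.
\]
By \eqref{eq:size} we get $\pi\sqrt D \le \sqrt D+\pi B\sqrt D/n+O(B)$, so $n \le 2B$. If $\Phi_n \nmid R$, then $\Phi_n$ and $R$ have at most $8B^3$ common zeros. For small $\kappa_0$ this is less than $\cl(\Delta)$, whereas all conjugates of $(\alpha,\alpha')$ are common zeros.
\end{proof}

Finally we count rational points near transcendental arcs, by the method of Bombieri and Pila \cite{BP}. General results of this kind are due to Habegger \cite{H-approx}. We give a proof because we need uniformity under rescaling.

\begin{lemma} \label{lemma:BP}
Let $\gamma_w \colon [0,1] \to \R^2$ be real analytic arcs, indexed by a compact space, whose derivatives of all orders are continuous in $(w,t)$. Suppose that no $\gamma_w$ lies on an algebraic curve. Let $C,\eps>0$ and $T \ge 2$. Let $A(u,v)=(a_1u+b_1,a_2v+b_2)$ be a real affine map with $T^{-C} \le |a_i| \le T^C$. Then only $O(T^{\eps})$ points of $\Q^2$ with denominators at most $T^C$ are within distance $\rho=\exp(-(\log T)^{3/2})$ of $A\gamma_w([0,1])$. The implied constant is independent of $w$ and $A$.
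\end{lemma}
\begin{proof}
We may assume that $T$ is large. For each such point $q$ write $A^{-1}q=\gamma_w(t_q)+O(T^C\rho)$. Distinct points satisfy $|t_q-t_{q'}| \gg T^{-3C}$. It suffices to show that an interval $I$ of length $T^{-\eps}$ contains $O(1)$ of the $t_q$.

Fix $d$, and evaluate the $m=(d+1)(d+2)/2$ monomials of degree at most $d$ at $m$ points $q$ with $t_q \in I$. The determinant is rational, with denominator at most $T^{2Cdm}$. It equals the corresponding determinant at the points $A^{-1}q$, multiplied by a factor of size at most $T^{Cdm}$. By Taylor expansion the latter determinant is $O(T^{-\eps m(m-1)/2}+T^C\rho)$. So all these determinants vanish if $d$ is large in terms of $C$ and $\eps$. Hence a real polynomial $g$ of degree at most $d$ and of norm $1$ vanishes at all $A^{-1}q$ with $t_q \in I$. Then $g(\gamma_w(t_q)) \ll T^C\rho$.

No function $g \circ \gamma_w$ vanishes identically. By compactness there are $k_0$ and $c_0>0$ such that $\max_{k \le k_0}|(g\circ\gamma_w)^{(k)}(t)| \ge c_0$ for all $g$, $w$, $t$. As $I$ is short, there is one $k \le k_0$ with $|(g\circ\gamma_w)^{(k)}| \ge c_0/2$ on all of $I$. Suppose that $I$ contains $k+1$ of the $t_q$. The divided difference of $g\circ\gamma_w$ at these points has absolute value at least $c_0/(2\,k!)$. It is also $O(T^{C+3Ck}\rho)$, which is impossible for large $T$.
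\end{proof}

\section{Proof of the results} \label{sec:Proofs}

In the first step we pass to a polynomial over $\Z$. Let $P \in \Z[X,Y]$ be a nonzero constant multiple of the product of the conjugates of $F$. It is admissible and $\mathcal{C}_P=\mathcal{C}_F$. Put $\delta_1=\deg_X P$ and $\delta_2=\deg_Y P$, and let $f(Y)$ be the coefficient of $X^{\delta_1}$. If $\min(D,N)$ is large, then $P(\alpha,\lambda) \ne 0$ and $f(\lambda) \ne 0$. For $x \in \C$ and $|y|=1$ define
\[
\ell_P(x,y)=\log^+\frac{\max(1,|x|)^{\delta_1}}{|P(x,y)|}.
\]
Let $m_P(\alpha,\lambda)$ be the mean of $\ell_P$ over the conjugates of $(\alpha,\lambda)$ over $\Q$.

For each conjugate $F^{\sigma}$, the quantity $\log|F^{\sigma}(x,y)|-(\deg_X F)\log^+|x|$ is bounded above. The sum of these quantities is at least $-\ell_P(x,y)-O(1)$, so each of them is at least $-\ell_P(x,y)-O(1)$. Since $\alpha$ is an algebraic integer, averaging gives
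\begin{equation} \label{eq:reduction}
\bigl|\nu_F(\alpha,\lambda)-(\deg_X F)\,h(\alpha)\bigr| \le m_P(\alpha,\lambda)+O(1).
\end{equation}

Let $x_i$ be the roots of $P(X,y)$, and let $y_i$ be the roots of $P(x,Y)$. Then
\begin{align}
\ell_P(x,y) &\le \sum_i \log^+\frac{1}{|x-x_i|}+O\Bigl(1+\log^+\frac{1}{|f(y)|}\Bigr), \label{eq:X} \\
\ell_P(x,y) &\le \sum_i \log^+\frac{1}{|y-y_i|}+O(1). \label{eq:Y}
\end{align}
The first bound follows from $\max(1,|x|) \le 2\max(1,|x_i|)\max(1,|x-x_i|)$ and $|x_i| \ll 1/|f(y)|$. For the second, note that the coefficients of $P$ with respect to $Y$ have no common zero. Hence the Mahler measure of $P(x,Y)$ is $\gg \max(1,|x|)^{\delta_1}$. Now use $\max(1,|y_i|) \le 2\max(1,|y-y_i|)$.

In the second step we begin by showing that few special points are very close to the curve.

\begin{proposition} \label{prop:count}
For every $\eps>0$ there are $O(T^{\eps})$ special points with $D \le T$, $N \le T$, $f(\lambda) \ne 0$ and $\ell_P(\alpha,\lambda)>(\log T)^2$.
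\end{proposition}
\begin{proof}
Let $T$ be large, and write $\lambda=e^{2\pi i\theta}$ with $\theta \in [0,1]$. By \eqref{eq:X} and Proposition \ref{prop:logs}(a), some root $x$ of $P(X,\lambda)$ satisfies $-\log|\alpha-x| \gg (\log T)^2$.

By Puiseux's theorem and the compactness of $[0,1]$, the possible pairs $(\theta,x)$ lie on finitely many arcs
\[
\theta=\theta_0 \pm s^e, \qquad x=j(\tau(s)), \qquad \tau(s)=\frac{r}{2\pi i}\log s+g(s), \qquad 0 \le s \le s_0<1.
\]
Here $g$ is holomorphic for $|s| \le s_0$, and $r \ge 0$ is the order of the pole of $x$ at $s=0$. If $r>0$, we omit $s=0$ and take $s_0$ so small that $\Impart\tau(s) \ge 1$. The function $\tau(s)$ is nonconstant, since $P$ is admissible. Fix one arc.

By \eqref{eq:holder}, $\alpha=j(\tau)$ for a point $\tau=(-b+\sqrt\Delta)/(2a)$ with $1 \ll \Impart\tau \le \sqrt T$ and $-\log|\tau-\tau(s)| \gg (\log T)^2$. The numbers $\Repart\tau$ and $(\Impart\tau)^2$ are rational with denominators $O(T)$. In particular $\theta$ determines $\tau$, and we only have to count the $\theta$.

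Suppose that $r=0$. We claim that $\tau(s)$ is transcendental. Otherwise $\theta$ is an algebraic function of $\tau$, and the identity $P(j(\tau),e^{2\pi i\theta(\tau)})=0$ persists under analytic continuation in $\mathcal{H}$. At all but countably many real points, every branch of $\theta$ is holomorphic and has $f(e^{2\pi i\theta}) \ne 0$. So $j$ is bounded near such a point, which is false. This proves the claim. Thus one of the functions $\Repart\tau(s)$ and $(\Impart\tau(s))^2$ is transcendental. We apply Lemma \ref{lemma:BP} to the arc whose coordinates are $\theta(s)$ and this function.

Suppose that $r>0$, and put $v(s)=\Impart\tau(s)$. Distinct $\theta$ differ by at least $T^{-2}$, so at most one of them has $s<T^{-2}$. Cover $[T^{-2},s_0]$ by $O(\log T)$ intervals $[w,2w]$ with $T^{-2}/2 \le w \le s_0/2$. On such an interval write $s=w(1+t)$ and
\[
k_w(t)=v(s)-v(w)=-\frac{r}{2\pi}\log(1+t)+g_1(w+wt)-g_1(w),
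\]
where $g_1$ is the holomorphic function which equals $\Impart g$ on the real axis. The last expression is defined for all $w \in [0,s_0/2]$. It is always transcendental, because it has a logarithmic branch point at $t=-1$. So Lemma \ref{lemma:BP} applies to the family
\[
\gamma_{w,z}(t)=\bigl((1+t)^e,\ k_w(t)+z\,k_w(t)^2\bigr), \qquad (w,z) \in [0,s_0/2]\times[0,1/2].
\]
For $z=1/(2v(w))$ we have $(\theta(s),v(s)^2)=A\gamma_{w,z}(t)$, where $A$ has $a_1=\pm w^e$ and $a_2=2v(w) \ll \log T$. Hence each interval contributes $O(T^{\eps/2})$ values of $\theta$.
\end{proof}

\begin{proposition} \label{prop:close}
For every $\eta \in (0,1]$ there is a $C \ge 1$ with the following property. Let $\kappa>0$, and let $\min(D,N)$ be large in terms of $P$, $\eta$ and $\kappa$. If $m_P(\alpha,\lambda)>\eta\log D$, then $D^{1/C} \le N \le D^C$, and $\ell_P \ge ND^{1/2-\kappa}$ at some conjugate of $(\alpha,\lambda)$.
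\end{proposition}
\begin{proof}
Let $\Omega$ be the set of all special points with invariants $(\Delta,N)$. By Lemma \ref{lemma:CM}(c), the mean of a nonnegative function over our Galois orbit is at most $O(D^{\eps})$ times its mean over $\Omega$. Here $\eps$ is as small as we wish. Put $\eta'=\eta/(2\delta_1+2\delta_2)$ and $\rho=D^{-\eta'}$. Assuming that the conclusion fails, we will obtain the contradiction
\begin{equation} \label{eq:goal}
m_P(\alpha,\lambda) \le \tfrac12\eta\log D+O(1).
\end{equation}

Suppose that $N<D^{1/C}$. We use \eqref{eq:X}. The mean of $\log^+(1/|f(\lambda)|)$ over the orbit is $h(f(\lambda))=O(1)$ at most. The roots $x_i$ have degree at most $\delta_1N$ and bounded height. So Proposition \ref{prop:logs}(b) gives $\log^+(1/|\alpha-x_i|) \ll D^{c/C}$ throughout $\Omega$. By Lemma \ref{lemma:CM}(b) and \eqref{eq:lower}, the proportion of points of $\Omega$ with $|\alpha-x_i|<\rho$ for some $i$ is $O(D^{\eps-\eta'/3})$. Hence
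\[
m_P(\alpha,\lambda) \le \delta_1\eta'\log D+O(1+D^{2\eps+c/C-\eta'/3}),
\]
and \eqref{eq:goal} holds if $C>3c/\eta'$.

Suppose that $N>D^C$. We use \eqref{eq:Y}. By inclusion and exclusion, a disc of radius $u$ contains $O(u\varphi(N)+2^{\omega(N)})$ primitive $N$th roots of unity. The roots $y_i$ of $P(\alpha,Y)$ have degree and height at most $D$, by Lemma \ref{lemma:CM}(a). So Proposition \ref{prop:logs}(a) gives, for each $\alpha$ and $i$,
\[
\frac{1}{\varphi(N)}\sum_{\lambda}\log^+\frac{\rho}{|\lambda-y_i|}
\ll \int_0^{D^c\log(2N)}\Bigl(\rho e^{-t}+\frac{2^{\omega(N)}}{\varphi(N)}\Bigr)dt
\ll \rho+D^cN^{-1/2}.
\]
Hence \eqref{eq:goal} holds if $C>2c$.

Suppose finally that $D^{1/C} \le N \le D^C$ and that $\ell_P<ND^{1/2-\kappa}$ on the orbit. Put $T=D^C$. Where all $|\lambda-y_i| \ge \rho$, we have $\ell_P \le \delta_2\eta'\log D+O(1)$. The other points form a proportion $O(\rho+N^{-1/2})$ of $\Omega$. Those among them with $\ell_P \le (\log T)^2$ therefore contribute $O(1)$ to $m_P$. By Proposition \ref{prop:count} only $O(D^{\eps})$ points remain. The orbit has $\gg ND^{1/2-\eps}$ elements, so these points contribute $O(D^{2\eps-\kappa})$. Again \eqref{eq:goal} follows.
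\end{proof}

In the third step we prove Theorem \ref{thm:norm}. By \eqref{eq:lower} and \eqref{eq:reduction}, an $\eps$-exceptional pair gives a special point with $m_P>\eta\log D$, for some $\eta>0$ depending on $\eps$. Let $Q$ be obtained from $G$ as $P$ was from $F$. Take a constant $C$ as in Proposition \ref{prop:close} which works for both $P$ and $Q$. Put
\[
\kappa=\min\Bigl(\frac{1}{4C},\frac{\kappa_0}{3}\Bigr), \qquad U=ND^{1/2-\kappa},
\]
and let $\min(D,N)$ be large. If $(\Delta,N)$ is $\eps$-exceptional for $F$, then $D^{1/C} \le N \le D^C$, and there is a special point with these invariants such that
\begin{equation} \label{eq:close}
\ell_P(\alpha,\lambda) \ge U \ge D^{1/2+3\kappa}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:norm}(iii)]
If $T/2<D \le T$, then $U>(\log T^C)^2$. Apply Proposition \ref{prop:count} with $T^C$ in place of $T$, and sum over dyadic intervals.
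\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}(i)]
Suppose that \eqref{eq:close} holds. Let $P^*(X,Y)=Y^{\delta_2}P(X,1/Y)$ and
\[
R(X,X')=\Res_Y\bigl(P(X,Y),P^*(X',Y)\bigr).
\]
A common factor of the two arguments would lie in $\C[Y]$, so $R \ne 0$. The resultant belongs to the ideal generated by its arguments, and $|P^*(\bar\alpha,\lambda)|=|P(\alpha,\lambda)|$. Therefore $\log|R(\alpha,\bar\alpha)| \le -U+O(\sqrt D)$. The number $R(\alpha,\bar\alpha)$ lies in the ring class field and has height $O(h(\alpha))$. If it were nonzero, Liouville's inequality and Lemma \ref{lemma:CM}(a) would give $U \ll D^{1/2+\kappa}$. So it is zero. By Lemma \ref{lemma:Andre}, $\Phi_n(\alpha,\bar\alpha)=0$ for one of the finitely many $n$ with $\Phi_n \mid R$.

Let $\Gamma$ be the closure in $\mathbb{P}^1(\C)\times\C$ of the set where $\Phi_n(x,\bar x)=0$ and $|y|=1$. It is compact and semialgebraic. The function $|P(x,y)|/\max(1,|x|)^{\delta_1}$ is continuous and semialgebraic on $\Gamma$, with value $|f(y)|$ at $x=\infty$. Since $F$ is not of real type, it has finitely many zeros on $\Gamma$. All the data are defined over $\Q$, so the $y$-coordinates of these zeros lie in a nonempty finite set $E$ of algebraic numbers. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, our function is $\gg \operatorname{dist}(y,E)^k$ on $\Gamma$ for some $k$. For large $N$ we have $\lambda \notin E$. Proposition \ref{prop:logs}(a) now gives $\ell_P(\alpha,\lambda) \ll \log N$, contrary to \eqref{eq:close}.
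\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}(ii)]
Suppose that $(\Delta,N)$ is $\eps$-exceptional for both polynomials. Then $\ell_P(\alpha,\lambda) \ge U$ and $\ell_Q(\alpha',\lambda') \ge U$ for two special points with these invariants. By \eqref{eq:Y} there are roots $y$ of $P(\alpha,Y)$ and $y'$ of $Q(\alpha',Y)$ with
\[
-\log|y-\lambda| \gg U, \qquad -\log|y'-\lambda'| \gg U.
\]
Neither $y$ nor $y'$ is a root of unity, because $P$ and $Q$ do not vanish at special points of large discriminant. Both have height $O(h(\alpha))$. Since $\alpha$ and $\alpha'$ lie in the same ring class field, $[\Q(y,y'):\Q] \ll \cl(\Delta)$.

The lattice $\Lambda=\{(a,b) \in \Z^2 : \lambda^a=\lambda'^b\}$ has index $N$. Let $M=ND^{-2\kappa}$, and let $(a,b) \in \Lambda$ with $|a|,|b| \le M$. Then $-\log|y^a-y'^b| \gg U$. If $y^a \ne y'^b$, then Liouville's inequality and Lemma \ref{lemma:CM}(a) give
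\[
-\log|y^a-y'^b| \ll MD^{1/2+\kappa/2}=UD^{-\kappa/2}.
\]
Hence $y^a=y'^b$ for all these vectors.

Let $\mu_1 \le \mu_2$ be the successive minima of $\Lambda$ for the maximum norm. Two independent relations would make $y$ a root of unity, so $\mu_2>M$. Minkowski's theorem gives $\mu_1\mu_2 \le N$, whence $\mu_1<D^{2\kappa} \le M$. Thus $y^a=y'^b$ for some $(a,b) \ne (0,0)$ with $|a|,|b|<D^{2\kappa}$. Both $a$ and $b$ are nonzero, as $y$ and $y'$ are not roots of unity. Replacing $Q$ by $Q^*$ and $y'$ by $1/y'$ does not affect whether $P$ and $Q$ are related. So we may assume that $a,b>0$.

Define $P_a \in \Z[X,Z]$ by $P_a(X,Y^a)=\prod_{\zeta^a=1}P(X,\zeta Y)$, and define $Q_b$ in the same way. The polynomial $P_a$ has degree $\delta_2$ in $Z$, degree $a\delta_1$ in $X$, and coefficients of size $e^{O(a)}$. It has no nonconstant factor in $\C[Z]$. So
\[
R(X,X')=\Res_Z\bigl(P_a(X,Z),Q_b(X',Z)\bigr)
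\]
is nonzero, has degree $O(D^{2\kappa})$, and has coefficients of size $\exp(O(D^{2\kappa}))$. It vanishes at $(\alpha,\alpha')$. By Lemma \ref{lemma:Andre}, some $\Phi_n$ divides $R$. For all but finitely many zeros $(x,x')$ of $\Phi_n$, the polynomials $P_a(x,Z)$ and $Q_b(x',Z)$ then have a common nonzero root. This root is both the $a$th power of a root of $P(x,Y)$ and the $b$th power of a root of $Q(x',Y)$. Therefore $F$ and $G$ are related.
\end{proof}

In the fourth step we turn to the finite places. The following bound is of the type introduced by Tate and Voloch \cite{TV}. The use of local Galois elements and Hecke correspondences follows Habegger \cite{H-TV}.

\begin{proposition} \label{prop:p-adic}
Let $p$ be a prime. There is a constant $c_p>0$ such that $|P(\alpha,\lambda)|_v \ge c_p$ for all places $v \mid p$ and all special points with $N$ sufficiently large.
\end{proposition}
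\begin{proof}
Since we may conjugate the special point, it suffices to treat one place $v$ of $\Qbar$. Consider triples $(n,\zeta,q)$, where $n$ and $q$ are positive integers and $\zeta$ is a root of unity. Call the triple \emph{good} if the ideal
\[
\bigl(P(X,Y),\ P(X',\zeta Y^q),\ \Phi_n(X,X')\bigr) \subseteq \Qbar[X,X',Y]
\]
contains a nonzero polynomial $g(Y)$.

Only finitely many triples are not good. Indeed, for such a triple the three generators have a common zero $(x,x')$ in a fixed algebraic closure of $\Qbar(Y)$. There are at most $\delta_1$ possibilities for $x$, and $x$ is transcendental. The degree of $x'$ over $\Qbar(x)$ is at most $\delta_1\delta_2$, so $n \le \delta_1\delta_2$. This leaves finitely many $x'$, and hence finitely many $\zeta Y^q$. Fix $k \ge 1$ such that a triple is good whenever $n$, $q$ or the order of $\zeta$ is at least $p^k$.

Let $K=\Q(\sqrt\Delta)$. We claim that some $\sigma \in \Gal(K^{\mathrm{ab}}/K)$ preserves $v$ and satisfies
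\begin{equation} \label{eq:sigma}
\Phi_n(\alpha,\sigma\alpha)=0, \qquad \sigma\lambda=\zeta\lambda^q,
\end{equation}
where $(n,\zeta,q)$ belongs to a finite set of good triples independent of $(\alpha,\lambda)$.

We take for $\sigma$ the Artin symbol of an element $s \in \Q_p^{\times} \subseteq K_v^{\times}$. It lies in the decomposition group. Write $\alpha=j(\mathfrak{a})$ with a lattice $\mathfrak{a} \subseteq K$. Then $\sigma\alpha=j(s^{-1}\mathfrak{a})$ by \cite[Theorem 5.7]{Shimura}. Write $\Nm_{K_v/\Q_p}s=p^bu$ with $u \in \Z_p^{\times}$. Then $\sigma$ acts by the exponent $p^b$ on roots of unity of order prime to $p$, and by the exponent $u^{-1}$ on those of $p$-power order.

Let $p^m$ be the exact power of $p$ in $N$. If $p$ does not split in $K$, put $e=0$. In that case $s^{-1}\mathfrak{a}$ is homothetic to $\mathfrak{a}$, so that $n=1$, and the norm of $s$ is $s^2$. If $p$ splits, let $p^e$ be the exact power of $p$ in the conductor of $\Delta$. In that case the norm of $s$ is $s$. Moreover $\mathfrak{a}\otimes\Z_p$ is a multiple of
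\[
\{(t,t') \in \Z_p^2 : t \equiv t' \bmod p^e\}
\]
by an invertible element of $K\otimes\Q_p=\Q_p^2$, and $s$ acts on the first coordinate only.

If $\max(e,m)<k+3$, take $s=p^k$. Then \eqref{eq:sigma} holds with $n \le p^{k+2e}$, $\zeta^{p^m}=1$ and $q \in \{p^k,p^{2k}\}$. Otherwise put $r=\max(e,m)-k \ge 3$. As $1+p^r$ is a square in $\Z_p$, we can choose $s \in \Z_p^{\times}$ of norm $(1+p^r)^{-1}$. Then \eqref{eq:sigma} holds with $q=1$, with $n=p^{2\max(0,e-r)}$, and with $\zeta$ of order $p^{\max(0,m-r)}$. Here $\max(e-r,m-r)=k$. This proves the claim.

Evaluate the ideal at the integral point $(\alpha,\sigma\alpha,\lambda)$. The generators take the values $P(\alpha,\lambda)$, $\sigma P(\alpha,\lambda)$ and $0$. So $|g(\lambda)|_v \ll |P(\alpha,\lambda)|_v$ for one of finitely many nonzero polynomials $g$. Distinct roots of unity have $v$-adic distance at least $1/p$. Hence $|g(\lambda)|_v \gg 1$ for all but finitely many $\lambda$.
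\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
The first statement is the case $G=1$ of the second. Since $F$ and $G$ are coprime, there are polynomials $V,W$ such that $VF+WG=g(Y) \ne 0$. Let $F_1$ be the factor in the hypothesis, or either of the two factors. Enlarge $S$ so that $V$, $W$ and $F/F_1$ have $S$-integral coefficients.

Let $\min(D,N)$ be large, and suppose that $G(\alpha,\lambda)/F(\alpha,\lambda)$ is an $S$-integer. At the finite places not above $S$ we have $|F_1(\alpha,\lambda)|_v \ge |g(\lambda)|_v>0$. At the places above $S$ we have $|F_1(\alpha,\lambda)|_v \gg |P(\alpha,\lambda)|_v \gg 1$, by Proposition \ref{prop:p-adic}. The product formula gives
\[
\nu_{F_1}(\alpha,\lambda) \le h(g(\lambda))+O(1)=O(1).
\]
By \eqref{eq:lower}, the pair $(\Delta,N)$ is $\frac12$-exceptional for $F_1$. This contradicts part (i) or part (ii) of Theorem \ref{thm:norm}.
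\end{proof}

\section{Scope of the results} \label{sec:Scope}

The conclusion of Theorem \ref{thm:integral} cannot be improved to finiteness. For example, $X-Y$ takes a unit value at every special point $(0,\lambda)$, and it is not of real type by the following criterion.

\begin{proposition} \label{prop:criterion}
Let $F$ be admissible. Let $\Sigma$ be the set of $\beta \in \mathbb{P}^1(\C)$ such that $(\infty,\beta)$ lies in the closure of $\mathcal{C}_F$. If $F$ is of real type, then $1/\beta \in \Sigma$ for some $\beta \in \Sigma$. In particular, $F$ is not of real type if it is monic in $X$.
\end{proposition}
\begin{proof}
If $F$ is of real type, then for some $n$ the conditions
\[
(x,y) \in \mathcal{C}_F, \qquad (x',1/y) \in \mathcal{C}_F, \qquad \Phi_n(x,x')=0
\]
have infinitely many solutions. So they hold along an irreducible curve, on which $x$ is nonconstant. At a pole of $x$ the function $x'$ also has a pole, because $\Phi_n$ is monic. Let $\beta$ be the value of $y$ there. If $F$ is monic in $X$, then $\Sigma=\{\infty\}$.
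\end{proof}

The simplest curves of real type are given by
\[
F_b=XY-Y^2-bY-1, \qquad b \in \Z.
\]
These are pairwise unrelated. Indeed, suppose that $F_b$ and $F_{b'}$ are related. Then $\Phi_n(x,x')=0$ holds identically for $x=b+y+1/y$ and $x'=b'+y'+1/y'$, where $y$ and $y'$ are nonconstant monomials in a variable $t$. The finite critical values of $t \mapsto x$ are exactly $b\pm2$. This map factors through $X_0(n) \to X(1)$, whose finite critical values lie in $\{0,1728\}$. So the latter covering has at most one finite critical value, and is therefore Galois. This forces $n=1$. Then $x=x'$, and comparing critical values gives $b=b'$.

By Theorem \ref{thm:integral}, the numbers $\alpha-\lambda-\lambda^{-1}$ and $\alpha-\lambda-\lambda^{-1}-1$ are thus not both $S$-units once $\min(D,N)$ is large. We cannot prove the corresponding statement for either number alone. By Proposition \ref{prop:close} it would suffice to show, for some $\kappa>0$, that $\ell_P(\alpha,\lambda)<ND^{1/2-\kappa}$ whenever $D$ is large and $D^{1/C} \le N \le D^C$. This asks for a power saving over Liouville's inequality. The same obstacle occurs for toral polynomials in \cite{DH}.

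\end{document}
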